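# Discovering Governing Equations in Discrete Systems from a Single Snapshot

Claude

*Autonomous unpublished manuscript*

## Abstract

The equation of a nonlinear lattice is usually inferred by fitting a finite library to a densely sampled trajectory. We prove that much less information suffices, and that no library is needed. For Klein–Gordon lattices in any dimension, one snapshot of any nonzero, initially localized solution determines all finite-range couplings, the entire analytic nonlinearity and the elapsed time. The initial data need not be known, no genericity or smallness is assumed, and the localization exponent cannot be lowered. For discrete nonlinear Schrödinger and Ginzburg–Landau equations, two snapshots suffice, up to an unavoidable phase rotation. We also treat chains with quadratic and cubic couplings. On large finite lattices, we bound the coefficient error of a Physics-Informed Neural Network (PINN) by the square root of its loss, uniformly in the lattice size. The limitations of these results are also discussed.

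## 1. Introduction

Nonlinear lattices model optical waveguide arrays, coupled mechanical oscillators, Josephson ladders and condensates in periodic traps [1, 2]. In such experiments the whole array can often be imaged, but only at a few instants. It is therefore natural to ask how many images determine the governing equation.

Data-driven methods such as PINNs [3] and sparse regression [4] approach this inverse problem through a library of candidate terms. Saqlain, Zhu, Charalampidis and Kevrekidis [5] adapted PINNs to lattices and numerically recovered four classical models, each from 50 snapshots of a trajectory. They needed data augmentation to remove even terms, and found libraries mixing powers and sines to be sensitive. Graph networks have since been used to infer lattice couplings from many trajectories [6].

The available theorems use richer data or stronger hypotheses. For a finite analytic dictionary and one complete trajectory, Boullé, Halikias, Otto and Townsend [7] show that either almost every input identifies the system or none does. Sontag [8] identifies $r$ parameters from $2r+1$ generic experiments. A flow map determines its vector field when the sampling period is below a critical value [9]. Other results use the evolution operator of a random quantum Hamiltonian at one long time [10], or an entire scattering map [11]. A reaction term can be recovered from one final state in a dissipative regime, when the linear part and initial data are known and the time is large [12].

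Here we show that *every* nonzero, initially localized lattice wave identifies its equation, at *every* positive time. The information lies in the far tail, whose leading part reveals the couplings. The nonlinearity adds a much smaller contribution, which no change of localized initial data can imitate. To our knowledge, this is the first identification theorem for nonlinear lattices from a single snapshot with unknown initial data.

The closest methods come from Hardy-type uniqueness on lattices [13–15], where a solution that decays too fast at two times must vanish; see also [16]. Lemma 3 below begins with a statement of that type. We also borrow forward and backward integration of weighted Fourier modes from [17], the maximal-term viewpoint from Wiman–Valiron theory [18], and a compactness argument for stability from [19, 20]. The new step is to compare solutions of two *different* equations.

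Section 2 describes the models and the PINN loss. Section 3 states the results, Section 4 proves and discusses them, and Section 5 lists open problems.

## 2. Background

### 2.1 Discrete nonlinear lattices

For $n\in\mathbb Z^d$ we consider

$$\partial_t^m u_n=(Lu)_n+g(u_n),\qquad (Lu)_n=\sum_j a_ju_{n-j}, \tag{1}$$

with finitely many nonzero $a_j$. We allow two types of equation.

- **Real:** $m\in\{1,2\}$, $u_n$ and $a_j$ are real, and $g$ is real-analytic on $\mathbb R$ with $g(0)=g'(0)=0$.
- **Complex:** $m=1$, $u_n$ and $a_j$ are complex, and $g(u)=h(|u|^2)u$, where $h:\mathbb R\to\mathbb C$ is real-analytic and $h(0)=0$.

The equation is *coupled* if $a_j\ne0$ for some $j\neq0$. Table 1 lists the models of [5].

| Model | $m$ | $a_{\pm1}$ | $a_0$ | $g(u)$ |
|---|---|---|---|---|
| Discrete $\phi^4$ | 2 | $\kappa$ | $2-2\kappa$ | $-2u^3$ |
| Discrete sine-Gordon | 2 | $\kappa$ | $-1-2\kappa$ | $u-\sin u$ |
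| Discrete nonlinear Schrödinger | 1 | $i\kappa$ | $-2i\kappa$ | $i\lvert u\rvert^2u$ |
| Discrete Ginzburg–Landau | 1 | $(1+i)\kappa$ | $1-2(1+i)\kappa$ | $-(1-i)\lvert u\rvert^2u$ |

*Table 1. Four chains of the form (1), with coupling constant $\kappa>0$.*

Solutions are $C^m$ curves in $\ell^\infty$. The *state* is $Z=u$ if $m=1$ and $Z=(u,\dot u)$ if $m=2$. A *snapshot* is the state at one time. A state is *localized* if

$$|Z_n|\le C(1+|n|)^{-p|n|}\quad\text{for some } p>m. \tag{2}$$

Finitely supported and Gaussian data qualify. For $d=1$, a *front* is a bounded state satisfying (2) for $n\ge0$. A kink that reaches an equilibrium this fast on the right becomes a front once that equilibrium is subtracted.

We also consider real chains with nonlinear couplings,

$$\ddot u_n=a_1u_{n-1}+a_0u_n+a_{-1}u_{n+1}+g(u_n)+P(u_{n-1},u_n,u_{n+1}). \tag{3}$$

Here $P$ is any polynomial with only quadratic and cubic terms, normalized by $P(0,y,0)=0$. This includes the $\alpha+\beta$ Fermi–Pasta–Ulam–Tsingou chain.

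### 2.2 Physics-Informed Neural Networks

Fix a finite library of linearly independent terms, with real coefficient vector $\alpha$. Write the resulting equation in first-order form as $\dot Z=\mathcal N_\alpha(Z)$. On the box $|n|_\infty\le N$ we use free boundary conditions: a site outside the box is replaced by the nearest site inside.

A PINN represents the state by a network $Y(t)$, and minimizes over the network and $\alpha$ the loss

$$\mathcal L=\int_0^{T'}|\dot Y-\mathcal N_\alpha(Y)|^2dt+\sum_{t\in\mathcal T}|Y(t)-Z^{\rm obs}(t)|^2, \tag{4}$$

where $|\cdot|$ is the Euclidean norm. Unlike the implementation in [5], this loss includes the boundary nodes and uses a time integral in place of a collocation average.

## 3. Discovering governing equations from snapshots

Throughout, $\Delta=0$ if $m=2$, and $\Delta>0$ is an arbitrary time gap if $m=1$. Thus second-order lattices are observed once and first-order lattices twice.

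**Theorem 1.** *Let $T,\tilde T>0$. Let $u\not\equiv0$ solve a coupled equation (1) on $[0,T+\Delta]$. Let $\tilde u$ solve any equation of the same type and order, with coefficients $\tilde L,\tilde g$, on $[0,\tilde T+\Delta]$. Suppose that both initial states are localized, and that*

$$Z_n(T)=\tilde Z_n(\tilde T),\qquad Z_n(T+\Delta)=\tilde Z_n(\tilde T+\Delta) \tag{5}$$

*for all but finitely many $n$. Then*

$$T=\tilde T,\qquad g=\tilde g,\qquad L=\tilde L,$$

*except that in the complex case $a_0-\tilde a_0$ may be any element of $2\pi i\mathbb Z/\Delta$.*

*The same holds when both initial states are fronts, provided $a_j\neq0$ for some $j>0$. In that case (5) is needed only for all large positive $n$.*

**Theorem 2.** *Let $u,\tilde u$ solve two chains (3) on $[0,T]$ and $[0,\tilde T]$, with $T,\tilde T>0$ and with fronts as initial states. Suppose that $a_1>0$ and that $u$ does not vanish identically on any half-line $n\ge n_0$. If $Z_n(T)=\tilde Z_n(\tilde T)$ for all large $n$, then $T=\tilde T$ and the two equations coincide.*

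When $P=0$, Lemma 3 shows that the nonvanishing hypothesis is just $u\not\equiv0$.

For finite lattices, let $u$ be as in Theorem 1 or 2, and put $T'=T+\Delta$. Let its equation be $\mathcal N_{\alpha^*}$, in a library whose equations all belong to the class of that theorem. Let $\mathcal K\ni\alpha^*$ be a compact set of coefficient vectors. In the complex case, assume that $|\operatorname{Im}(a_0-a_0^*)|<2\pi/\Delta$ on $\mathcal K$. Denote by $Z^N$ the solution on the box with coefficients $\alpha^*$ and initial state the restriction of $Z(0)$.

**Theorem 3.** *For every $B$ there are constants $N_0,R,K_0$ with the following property. Let $N\ge N_0$ and $\alpha\in\mathcal K$, let $Y$ be any $C^1$ curve of states on the box, and suppose that $\|Y\|_\infty,\|Z^N\|_\infty\le B$ on $[0,T']$. Then $|\alpha-\alpha^*|\le K_0\,\varepsilon$, where*

$$\varepsilon=\|Y(0)-Z^N(0)\|_\infty+\int_0^{T'}\|\dot Y-\mathcal N_\alpha(Y)\|_\infty dt+\max_{|n|\le R,\ t\in\{T,T'\}}|Y_n(t)-Z^N_n(t)|.$$

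In particular, let $\mathcal T=\{0,T,T'\}$ in (4), and let the observations have errors of size at most $\eta$. The Cauchy–Schwarz inequality gives

$$|\alpha-\alpha^*|\le K_1\big(\sqrt{\mathcal L}+\eta\big),$$

with $K_1$ independent of $N$ and of the network architecture.

## 4. Analysis

### 4.1 Weighted setup

Let $J\ne\{0\}$ be a finite set containing $0$ and the supports of the couplings under consideration. Let $j^*$ be a longest vector in $J$; for fronts, take $j^*=\max J$. Since $|j^*|\ge1>m/p$, there is a unit vector $\theta$ near $j^*/|j^*|$ such that $\theta\cdot j^*>m/p$ and $j\mapsto\theta\cdot j$ is injective on $J$, with its maximum at $j^*$. For large $\lambda$, put

$$\rho=\rho(\lambda)=e^{\lambda\theta\cdot j^*/m},\qquad \|x\|_\lambda=\sup_n|x_n|e^{\lambda\theta\cdot n},\qquad [x]_\lambda=\sup_n|x_n|e^{\lambda\theta\cdot n+|n|}.$$

Then $\rho(k\lambda)=\rho^k$, and $L$ has operator norm $O(\rho^m)$ in both norms. The constants $C,c>0$ never depend on $\lambda$.

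A quantity is *negligible*, written $\mathcal E$, if its modulus is at most $\exp(C\rho^\gamma)$ for some $\gamma<1$, uniformly in all other variables. For example, $e^{C\lambda}$ is negligible. By (2),

$$[Z(0)]_\lambda\le\exp(Ce^{\lambda/p})=\mathcal E.$$

For $\zeta=\lambda\theta+i\varphi$, with $\varphi$ on the torus, define $\hat x=\sum_nx_ne^{\zeta\cdot n}$. Then $\|x\|_\lambda\le\max_\varphi|\hat x|\le C[x]_\lambda$. If $[x]_\lambda\le e^{C\rho}$, splitting the sum where $|n|$ is a large multiple of $\rho$ gives

$$|\hat x|+|\nabla_\varphi\hat x|\le C\rho^{d+1}\|x\|_\lambda+C. \tag{6}$$

The symbol of $L$ is $\omega=\sum_ja_je^{\zeta\cdot j}$. Put $\mu=\omega$ if $m=1$, and $\mu=\sqrt\omega$ with $\operatorname{Re}\mu\ge0$ if $m=2$. A nonzero symbol supported in $J$ has one dominant term, so its modulus is at least $e^{-C\lambda}$.

We call a curve $x$ *tame* on a real interval $I=[0,T']$ if the following hold:

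- It is bounded and holomorphic on some $\Omega=\{t\in\mathbb C:\operatorname{dist}(t,I)<\delta\}$, with $[x(t)]_\lambda\le e^{C\rho}$ there.
- Its initial state, and $(\partial_t^m-L)x(t)$ for $t\in I$, are negligible in the norm $[\cdot]_\lambda$.

**Lemma 1.** *A solution of (1) whose initial state is localized, or a front, is tame. For $T\in I$ and $t\in\Omega$,*

$$\|u(t)\|_\lambda\le e^{C\rho|t-T|}\big(\|u(T)\|_\lambda+(m-1)\rho^{-1}\|\dot u(T)\|_\lambda\big). \tag{7}$$

*Every tame curve satisfies, for $t'\le t$ in $I$,*

$$\partial_t\hat x=\mu\hat x+\mathcal E, \tag{8}$$

$$|\hat x(t)|\le e^{t\max(\operatorname{Re}\mu,0)}\,\mathcal E, \tag{9}$$

$$\hat x(t')=e^{-(t-t')\mu}\hat x(t)+\mathcal E\quad\text{if }\operatorname{Re}\mu\ge0. \tag{10}$$

*Proof.* The vector field is holomorphic near the trajectory in complexified $\ell^\infty$, so Picard iteration extends $u$ to some $\Omega$. In the complex case we apply this to the pair $(u,u^*)$, where $u^*(t)=\overline{u(\bar t)}$ continues $\bar u$.

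On $\Omega$, the curve $u$ solves a linear equation $\partial_t^mu=(L+V(t))u$ with $V$ bounded and diagonal. Write this as a first-order system for $u$, or for $(u,\dot u/\rho)$. Its generator has norm $O(\rho)$ in both weighted norms. Gronwall's inequality along segments gives (7) and $[u(t)]_\lambda\le e^{C\rho}$. For real $t$ it follows that

$$[g(u)]_\lambda\le C[u]_{\lambda/2}^2\le\exp(C\rho^{1/2}),$$

so $u$ is tame.

For $m=1$, (8) is immediate from tameness. For $m=2$, the function $y=\partial_t\hat x-\mu\hat x$ satisfies $\dot y=-\mu y+\mathcal E$ and $y(0)=\mathcal E$. Since $\operatorname{Re}\mu\ge0$, we get $y=\mathcal E$. Integrating (8) forward gives (9), and integrating it backward gives (10). ∎

### 4.2 Tails at two times

The next lemma is the main estimate. When the tail is small at two times, we can invert $L$ and treat the time derivative as a perturbation.

**Lemma 2.** *Let $a_{j^*}\neq0$, let $x$ be tame on $[0,T]$, and suppose that $\|x(T)\|_\lambda\le e^{o(\rho)}$ as $\lambda\to\infty$. Fix $k\ge2$ and $K\ge0$, and put*

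$$M(r)=\sup_{|t-T|\le r}\|x(t)\|_{k\lambda}.$$

*There is $r_0>0$ such that the following holds for all large $\lambda$ and all $S\ge0$. If*

$$\|(\partial_t^m-L)x(t)\|_{k\lambda}\le\tfrac14|a_{j^*}|\rho^{mk}M(r)+Se^{K\rho r}\qquad(|t-T|\le r\le r_0), \tag{11}$$

*then*

$$M(r)\le C\rho^{-mk}Se^{K\rho r}+e^{-c\rho^k}\qquad(r\le r_0/2).$$

*Proof.* By (6), $|\hat x(T)|\le e^{o(\rho)}$. Use (10) where $\operatorname{Re}\mu\ge0$ and (9) elsewhere. This gives $\|x(t)\|_\lambda\le e^{o(\rho)}$ uniformly on $[0,T]$.

We next extend this bound to complex times. The harmonic measure of $[0,T]$ in $\Omega\setminus[0,T]$ tends to $1$ at $T$, so it is at least $1/2$ on some disc $|t-T|\le r_0$. On that disc, the two-constants theorem [21] gives

$$|x_n(t)|^2\le\sup_{[0,T]}|x_n|\cdot\sup_\Omega|x_n|.$$

Hence, for every fixed $b>0$,

$$\|x(t)\|_\lambda^2\le\sup_{[0,T]}\|x\|_{\lambda+b}\cdot\sup_\Omega\|x\|_{\lambda-b}\le\exp\big(o(\rho)+C\rho/\rho(b)\big).$$

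Since $b$ is arbitrary, $\|x(t)\|_\lambda\le e^{o(\rho)}$ on the disc. Replacing $\lambda$ by $k\lambda$ gives $M(r_0)\le e^{o(\rho^k)}$.

The $j^*$ term dominates $L$, so

$$\|Lx\|_{k\lambda}\ge\tfrac34|a_{j^*}|\rho^{mk}\|x\|_{k\lambda}.$$

Cauchy's inequality bounds $\|\partial_t^mx(t)\|_{k\lambda}$ by $m!\,\tau^{-m}M(r+\tau)$ for $|t-T|\le r$. Choose $\tau=b_0\rho^{-k}$ with $b_0$ a large constant. Then (11) yields

$$M(r)\le\tfrac14M(r+\tau)+C\rho^{-mk}Se^{K\rho r}\qquad(r+\tau\le r_0).$$

Because $k\ge2$, we have $e^{K\rho\tau}\le2$ for large $\lambda$. Iterate the inequality $\lfloor r_0/(2\tau)\rfloor$ times. The source terms form a convergent geometric series. The remainder is at most

$$4^{-\lfloor r_0/(2\tau)\rfloor}M(r_0)\le e^{-c\rho^k}.\qquad∎$$

**Lemma 3.** *Let $u\not\equiv0$ be as in Lemma 1, with $a_{j^*}\ne0$, and let $T>0$ lie in $I$. Then*

$$\sigma:=\limsup_{\lambda\to\infty}\rho^{-1}\log\|u(T)\|_\lambda\in(0,\infty).$$

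*Along any sequence $\lambda\to\infty$ realizing this upper limit, $A:=\|u(T)\|_\lambda$ satisfies*

$$A\ge e^{c\rho},\qquad \|u(t)\|_\lambda\le CAe^{C\rho|t-T|}\quad(t\in\Omega). \tag{12}$$

*Proof.* Lemma 1 gives $\sigma<\infty$. Suppose that $\sigma\le0$. Since $|g(u_n)|\le C|u_n|$ on $\Omega$, Lemma 2 applies to $x=u$ with $k=2$ and $S=0$. Near $T$ it gives

$$|u_n(t)|\le\exp(-c\rho^2-2\lambda\theta\cdot n).$$

Letting $\lambda\to\infty$ gives $u\equiv0$, a contradiction. Thus $\sigma>0$, and $A\ge e^{c\rho}$ along the sequence.

By (7), it remains to prove $\|\dot u(T)\|_\lambda\le C\rho A$ when $m=2$. Fix $0<\epsilon<c/(2T)$, and choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ below $\epsilon$ and to $1$ above $2\epsilon$. The map $z\mapsto\chi(\operatorname{Re}\sqrt z)\sqrt z$ is smooth on $\mathbb C$, because it vanishes near the branch cut. Also, $\omega/\rho^2$ is bounded in $C^{d+1}$ as a function of $\varphi$. Therefore

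$$\psi=\chi(\operatorname{Re}\mu/\rho)\,\mu/\rho$$

has Fourier coefficients bounded in $\ell^1$, uniformly in $\lambda$. By (8) and (9),

$$|\partial_t\hat u(T)-\rho\psi\hat u(T)|\le e^{2\epsilon T\rho}\,\mathcal E.$$

Taking Fourier coefficients gives $\|\dot u(T)\|_\lambda\le C\rho A+e^{2\epsilon T\rho}\mathcal E\le C\rho A$. ∎

### 4.3 Identification of the equation

*Proof of Theorem 1.* Lemma 3, with $J$ formed from $L$ alone, shows that $u(T)$ is nonzero at sites with arbitrarily large $\theta\cdot n$. Hence $\tilde u\not\equiv0$.

Now form $J$ from both $L$ and $\tilde L$. After interchanging the solutions if necessary, $a_{j^*}\ne0$. By (5), the differences of the snapshots have norm $[\cdot]_\lambda$ at most $e^{C\lambda}$. We let $\lambda$ run through the sequence of Lemma 3.

**Step 1: the couplings.** Choose $\varphi$ maximizing $|\hat u(T)|$, so that $|\hat u(T)|\ge e^{c\rho}$.

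Let $m=2$. Applying (8) to both solutions and using (5) gives $(\mu-\tilde\mu)\hat u(T)=\mathcal E$. Thus $|\omega-\tilde\omega|\le e^{-c\rho/2}$. A nonzero symbol cannot be this small, so $L=\tilde L$.

Let $m=1$. By (6), $|\hat u(T)|\ge e^{c\rho}/2$ throughout the ball of radius $\rho^{-d-2}$ about $\varphi$. On this ball, (9) forces $\operatorname{Re}\omega>0$ and $\operatorname{Re}\tilde\omega>0$. By (10) and (5), both $e^{-\Delta\omega}\hat u(T+\Delta)$ and $e^{-\Delta\tilde\omega}\hat u(T+\Delta)$ equal $\hat u(T)+\mathcal E$. Hence

$$e^{\Delta(\omega-\tilde\omega)}=1+O(e^{-c\rho/2}).$$

By continuity, $\omega-\tilde\omega$ stays within $O(e^{-c\rho/2})$ of a single point of $2\pi i\mathbb Z/\Delta$ on the ball.

Suppose that $a_j\ne\tilde a_j$ for some $j\ne0$, and let $j'$ be such an index with the largest $\theta\cdot j$. Its term dominates $\nabla_\varphi(\omega-\tilde\omega)$. So $\omega-\tilde\omega$ varies by at least $e^{-C\lambda}$ along the diameter parallel to $j'$, a contradiction. It follows that $\omega-\tilde\omega=a_0-\tilde a_0\in2\pi i\mathbb Z/\Delta$.

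In the real case this means $L=\tilde L$. In the complex case, replace $\tilde u$ by $e^{(a_0-\tilde a_0)(t-\tilde T)}\tilde u$. This preserves the snapshots, the localization and $\tilde g$, and changes $\tilde L$ into $L$.

**Step 2: the elapsed time.** Suppose that $\tilde T<T$. Where $\operatorname{Re}\mu\ge0$, apply (10) to both solutions:

$$\hat u(T-\tilde T)=e^{-\tilde T\mu}\hat u(T)+\mathcal E=\hat{\tilde u}(0)+\mathcal E=\mathcal E.$$

Elsewhere (9) gives the same conclusion. This holds for all large $\lambda$, contradicting Lemma 3 at time $T-\tilde T$. By symmetry, $T=\tilde T$.

**Step 3: the nonlinearity.** The difference $w=u-\tilde u$ is tame on $[0,T]$ and satisfies

$$(\partial_t^m-L)w=q+s,\qquad q=\tilde g(u)-\tilde g(\tilde u),\qquad s=(g-\tilde g)(u).$$

After shrinking $\Omega$, we have $|q_n|\le C(|w_n|+|w_n^*|)$ there, where $w^*=w$ in the real case. Thus $q$ is covered by the first term on the right of (11).

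Suppose that $k\geq2$ and $S\ge e^{c\rho}$ are such that $\|s(t)\|_{k\lambda}\le Se^{K\rho|t-T|}$ near $T$. Lemma 2 with $r=1/\rho$, followed by Cauchy's inequality, gives

$$\|\partial_t^mw(T)\|_{k\lambda}\le C\rho^{-m(k-1)}S.$$

By (5), $\|Lw(T)+q(T)\|_{k\lambda}\le e^{C\lambda}$. The equation at time $T$ therefore implies

$$\|s(T)\|_{k\lambda}\le C\rho^{-m(k-1)}S. \tag{13}$$

If $g\ne\tilde g$, analyticity gives an integer $k\ge2$ such that $|(g-\tilde g)(z)|\asymp|z|^k$ near $0$. By (12), we may take $S=CA^k$. Then (13) says that $\|s(T)\|_{k\lambda}=o(A^k)$.

On the other hand, choose a site $n$ with $|u_n(T)|e^{\lambda\theta\cdot n}=A$. Since $u$ is bounded and $A\ge e^{c\rho}$, we have $\theta\cdot n\to\infty$, and so $u_n(T)\to0$. At this site,

$$|s_n(T)|e^{k\lambda\theta\cdot n}\ge cA^k.$$

This contradiction proves $g=\tilde g$. ∎

### 4.4 Nonlinear couplings

*Proof of Theorem 2.* Here $J=\{-1,0,1\}$, $\theta=j^*=1$ and $\rho=e^{\lambda/2}$. We first check that the preceding arguments carry over.

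Lemma 1 holds with $V$ tridiagonal, since $V$ still has norm $O(\rho^2)$ and shifts cost only a factor $e^{C\lambda}$.

The new terms to be estimated in (11) are $P(u)$ and $\tilde P(u)-\tilde P(\tilde u)$. They are linear combinations of shifts of $u$, respectively of $w$, with coefficients that tend to zero as $n\to+\infty$, uniformly on $\Omega$. For $n$ beyond a fixed site they are covered by the first term of (11). The remaining sites contribute at most $e^{C\lambda}$, which we include in $S$.

In Lemma 3, the assumption $\sigma\le0$ now gives $M(r_0/2)\le e^{C\lambda}$, on taking $K=0$. Then $u_n\equiv0$ for all large $n$, which is excluded. Thus Lemma 3 holds for $u$. Once Step 1 gives $L=\tilde L$, it also holds for $\tilde u$, whose snapshot has the same nonzero tail. Steps 1 and 2 and inequality (13) remain valid, now with

$$s=(g-\tilde g)(u)+(P-\tilde P)(u).$$

It remains to exclude cancellations in $s$. Along the sequence of Lemma 3, put $v_n=u_n(T)e^{\lambda n}/A$, so that $\max|v_n|=1$. We claim that

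$$\sup_n|v_n-v_{n-1}|\to0. \tag{14}$$

The function $G(z)=\sum_nu_n(T)z^{2n}$ is holomorphic for $|z|>1$, and equals $\hat u(T)$ at $z=e^{\zeta/2}$. By (6), $\log|G|\le\sigma|z|+o(|z|)$. On the imaginary axis $\omega<0$ for large $|z|$, so (9) gives $\log|G|\le o(|z|)$ there. The Phragmén–Lindelöf principle in the two right quadrants yields

$$\log|G(z)|\le\sigma\operatorname{Re}z+o(|z|)\qquad(\operatorname{Re}z\ge0).$$

Since $\log A=(\sigma+o(1))\rho$, the sum $\sum_nv_ne^{in\varphi}=G/A$ tends to zero uniformly on $\epsilon\le|\varphi|\le\pi$, for each $\epsilon>0$. Let $\chi_0$ be a smooth bump equal to $1$ on $[-1,1]$. The Fourier coefficients of $(1-e^{i\varphi})\chi_0(\varphi/\epsilon)$ have $\ell^1$ norm $O(\epsilon)$. Hence $\sup_n|v_n-v_{n-1}|\le C\epsilon+o(1)$, which proves (14).

Suppose now that the nonlinearities differ. Let $k$ be the lowest degree in their difference. Among its monomials $u_{n-1}^{k_1}u_n^{k_2}u_{n+1}^{k_3}$ of degree $k$, let $D$ be the largest value of $k_1-k_3$, and let $Q$ be the sum of the terms attaining it.

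Terms of degree greater than $k$ have norm $\|\cdot\|_{k\lambda}$ at most $\exp(C\rho^{k/(k+1)})$, which is negligible. By (12), we may therefore take $S=C\rho^{2D}A^k$. Moreover,

$$e^{k\lambda n}s_n(T)=\rho^{2D}A^k\big(Q(v_{n-1},v_n,v_{n+1})+O(\rho^{-2})\big).$$

Inequality (13) gives $Q(v_{n-1},v_n,v_{n+1})=O(\rho^{-2})$ uniformly in $n$.

Couplings occur only in degrees two and three. Thus $Q$ is either a single monomial or a monomial times $c_1v_n^2+c_2v_{n-1}v_{n+1}$. Evaluate it at a site $n_0$ with $|v_{n_0}|=1$. By (14), the first case is impossible, and the second requires $c_1=-c_2\ne0$. Consequently,

$$\log|v_{n+1}|-2\log|v_n|+\log|v_{n-1}|=O(\rho^{-2})\quad\text{whenever }|v_n|\ge\tfrac12.$$

Since $n_0$ is a maximum, the first differences of $\log|v_n|$ there are also $O(\rho^{-2})$. By induction, there is $b>0$ such that $|v_n|\ge1/2$ for $|n-n_0|\le b\rho$. Using the two ends of this interval, we obtain for every fixed $\epsilon>0$

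$$\|u(T)\|_{\lambda+\epsilon}\|u(T)\|_{\lambda-\epsilon}\ge\tfrac14A^2e^{2\epsilon\lfloor b\rho\rfloor}.$$

Take logarithms, divide by $\rho$ and pass to the limit. The result is $\sigma\cosh(\epsilon/2)\ge\sigma+b\epsilon$, which is false for small $\epsilon$. ∎

### 4.5 Finite lattices

*Proof of Theorem 3.* Suppose the theorem fails. Then there are $N_i,R_i\to\infty$, with $R_i\le N_i$, and pairs $(\alpha_i,Y^i)$ for which $\varepsilon_i=o(|\alpha_i-\alpha^*|)$. Since $\mathcal K$ is bounded, $\varepsilon_i\to0$.

At each site, the curves $Y^i$ and $Z^{N_i}$ are bounded and equicontinuous. Pass to a diagonal subsequence along which they converge at every site, uniformly in time, and $\alpha_i\to\tilde\alpha$. The limits are bounded solutions on the infinite lattice, with the same states at times $0$, $T$ and $T'$. The limit of $Z^{N_i}$ is $Z$, by uniqueness. Theorem 1 or 2 gives $\tilde\alpha=\alpha^*$, so $Y^i$ also converges to $Z$.

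By Gronwall's inequality in $\ell^\infty$, whose constants do not depend on $N$, the quotients $(Y^i-Z^{N_i})/|\alpha_i-\alpha^*|$ are bounded. They are also equicontinuous. A further subsequence converges at every site to the state of a bounded solution of

$$\partial_t^mw=Lw+Dg(u)w+L_1u+g_1(u). \tag{15}$$

Here $(L_1,g_1)$ corresponds to a unit coefficient vector, and for (3) the symbols $g,g_1$ include the nonlinear couplings. The state of $w$ vanishes at times $0$, $T$ and $T'$.

Choose $j^*$ and $\theta$ for $L$ alone, with $j\mapsto\theta\cdot j$ also injective on the support of $L_1$. Duhamel's formula and the argument of Lemma 1 show that $w$ is bounded and holomorphic on some $\Omega$, with $[w]_\lambda\le e^{C\rho}$. Since $[uw]_\lambda\le[u]_{\lambda/2}[w]_{\lambda/2}$, the terms $Dg(u)w$ and $g_1(u)$ are negligible.

Let $\omega_1$ be the symbol of $L_1$, and choose $\zeta$ as in Step 1. By (9), $\operatorname{Re}\mu\ge c\rho$ there. If $m=2$, the function $y=\partial_t\hat w-\mu\hat w$ solves $\dot y=-\mu y+\omega_1\hat u+\mathcal E$ and vanishes at $0$ and $T$. By (10),

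$$0=\omega_1\int_0^Te^{-(T-t)\mu}\hat u(t)\,dt+\mathcal E=\omega_1\frac{1-e^{-2T\mu}}{2\mu}\hat u(T)+\mathcal E.$$

If $m=1$, integrating (15) over $[T,T']$ gives instead

$$0=\omega_1\int_T^{T'}e^{-(t-T)\mu}\hat u(t)\,dt+\mathcal E=\omega_1\Delta\,\hat u(T)+\mathcal E.$$

In both cases $|\omega_1|\le e^{-c\rho}$ for some $c>0$, so $L_1=0$.

Now $w$ is tame. Step 3, or its extension in Section 4.4, applies with $q=Dg(u)w$ and $s=g_1(u)$, and gives $g_1=0$. This contradicts the linear independence of the library. ∎

### 4.6 Discussion

**The localization exponent.** For $m=2$, Theorem 1 fails for every $p<2$. Evolve nonzero, finitely supported data to time $T$ under the sine-Gordon chain. Then evolve that snapshot backward under a linear nearest-neighbor chain. The Gronwall estimate of Lemma 1, with $\theta=\pm1$, bounds the resulting initial state by $\exp(C\rho-\lambda|n|)$. Taking $\lambda=2\log|n|$ gives the bound $C^{|n|}|n|^{-2|n|}$, which implies (2) with any $p<2$. The two equations differ but produce the same snapshot.

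**The complex case.** Multiplying $u$ by $e^{i\beta(t-T)}$, with $\beta$ real, changes $a_0$ to $a_0+i\beta$ and preserves the snapshot at $T$. So one snapshot cannot suffice. When $\beta\in2\pi\mathbb Z/\Delta$ the second snapshot is preserved too, so the ambiguity in Theorem 1 is unavoidable.

Some restriction on complex nonlinearities is also necessary. The solution $u_n=i^nJ_n(2t)$ of $\dot u_n=i(u_{n+1}+u_{n-1})$ starts from a single site. It remains a solution when $u_n^2-\bar u_n^2$ is added to the equation.

**The libraries of [5].** Our classes contain all the $\phi^4$ and sine-Gordon libraries of [5], and its basic complex library. For kinks, one must restrict to equations that have the right asymptotic value as an equilibrium; this is one linear constraint on the coefficients. For the data considered here, even terms and mixtures of powers and sines create no exact ambiguity, so augmentation is unnecessary for uniqueness. Also, no polynomial equation (1) with localized data reproduces a snapshot of a nonzero, initially localized sine-Gordon wave.

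The two enlarged complex libraries of [5] are not covered. Its Gaussian initial condition satisfies (2). Its exponentially decaying kinks qualify only after one tail is cut off, and its Ginzburg–Landau hole, which has a nonzero background, is not covered.

## 5. Conclusions and Future Challenges

We have shown that one snapshot of an initially localized wave determines a second-order lattice equation, and that two determine a first-order one up to a phase rotation. This holds for every such nonzero wave, in any dimension and with any finite coupling range, among all analytic on-site nonlinearities of the two types considered. For finite libraries it gives a PINN error bound that is uniform over large lattices.

The constants in Theorem 3 come from compactness and are not explicit. In particular, we do not claim that the 20 to 31 sites used in [5] suffice. Since the uniqueness proof uses very small tails, we expect high-degree coefficients to be sensitive to noise. Our bound also says nothing about quadrature error, or about whether training reaches a small loss.

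Quantitative constants would be the most useful next step. Other open cases include exponentially decaying data, nonzero oscillating backgrounds, couplings of infinite range, and nonlinear couplings of degree four or more.
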